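\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\uG}{\widetilde{\mathcal{G}}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\dspec}{\mathrm{d}_{\mathrm{spec}}}
\newcommand{\dSH}{\mathrm{d}_{\mathrm{SH}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{questions}[thm]{Questions}
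\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[The order determines the contact manifold]{The Eliashberg--Polterovich Order Determines the Contact Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D10, 53D35, 06F15, 58B20}
\keywords{Orderability in contact geometry, contactomorphisms, order isomorphisms, spectral distance, isometries}

\begin{abstract}
We prove that an orderable contact manifold of dimension at least three can be recovered from the universal cover of its contactomorphism group, regarded as a bare ordered set. More precisely, we classify all order isomorphisms between such groups, with no assumption of continuity or of compatibility with the group law. On a closed manifold a single open order interval already determines the contact structure, together with the conjugacy class of the contactomorphism relating its endpoints. We also show that the spectral distance and the Shelukhin--Hofer distance each determine the contact form up to sign. The corresponding classifications fail for Legendrian isotopy classes.
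\end{abstract}

\maketitle

\section{Introduction}

Eliashberg and Polterovich \cite{EP00} proposed the relation given by non-negative isotopies as the basic geometric structure on a contactomorphism group. Much of the later work decides whether this relation is a partial order \cite{Bhupal,EKP,CN16,HS}, or extracts numerical invariants from it \cite{FPR,Hedicke}. Among these invariants are the selectors and the spectral distance of Allais--Arlove \cite{AA23} and Nakamura \cite{Nakamura}. In \cite{AA24}, Allais and Arlove began to study the resulting metric spaces for their own sake and found that they are $C^1$-locally flat. Thus a $C^1$-small piece of the group looks like a piece of $C^\infty(M,\R)$ with its pointwise order and its $C^0$-norm. This model shows no trace of the contact structure.

In this article we ask how much contact geometry the order and the distance retain. We show that they retain all of it: the order determines the contact structure, and the distance determines the contact form.

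\subsection{Order isomorphisms}

All contact manifolds are connected, cooriented, without boundary and of dimension at least $3$. Given $(M,\xi)$, let $\G$ be the group of time-one maps of compactly supported contact isotopies, and let $\uG$ be its universal cover, the group of homotopy classes of such isotopies. The letter $\Oo$ stands for either group, and $\Pi:\Oo\to\G$ is the projection. For a second manifold $(M',\xi')$, the symbol $\Oo'$ denotes the group of the same type.

We write $A\preceq B$ (resp.\ $A\ll B$) if a non-negative (resp.\ positive) isotopy in $\Oo$ goes from $A$ to $B$. The group $\Oo$ is \emph{orderable} if $\preceq$ is a partial order. When $M$ is closed and $A\ll B$, the set
\[
\D(A,B):=\{C\in\Oo\mid A\ll C\ll B\}
\]
is called a \emph{diamond}. A \emph{domain} is a diamond or the whole of $\Oo$.

There are two obvious sources of order isomorphisms. First, let $\theta:M\to M'$ be a diffeomorphism with $\theta_*\xi=\xi'$. Put $\epsilon(\theta)=1$ if $\theta$ preserves the coorientation and $\epsilon(\theta)=-1$ otherwise. We call
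\[
S:\Oo\to\Oo',\qquad S(A)=\theta A^{\epsilon(\theta)}\theta^{-1}\,C\qquad(C\in\Oo')
\]
a \emph{standard map}. Second, let $\Zz\subset\ker\Pi$ be the subgroup of classes of loops supported in a Darboux ball; it is trivial when $\Oo=\G$. We will see that the order cannot distinguish the elements of a coset of $\Zz$. Our main result says that there is no other source.

\begin{thm}\label{thm:order}
Let $\Oo$ and $\Oo'$ be orderable, and let $F:\D\to\D'$ be a bijection between domains $\D\subset\Oo$ and $\D'\subset\Oo'$. Then
\[
A\preceq B\iff F(A)\preceq F(B)\qquad\text{for all }A,B\in\D
\]
if and only if there is a standard map $S$ such that $F(A)\in\Zz'S(A)$ for all $A\in\D$.
\end{thm}

No continuity of $F$ is assumed, and the manifolds are not assumed to have the same dimension. If $M$ is not compact then $\Oo$ is always orderable, by Lemma~\ref{lem:loop} below. If $M$ is closed and $\Oo$ is not orderable then $\Oo$ contains a positive loop \cite{EP00}, so that $A\preceq B$ for all $A,B$. This gives the following alternative.

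\begin{cor}\label{cor:complete}
Either $A\preceq B$ holds for all $A,B\in\Oo$, or the ordered set $(\Oo,\preceq)$ determines $(M,\xi)$ up to a contactomorphism, possibly reversing the coorientation. The second case always occurs when $M$ is not compact.
\end{cor}

For $\Oo=\uG$, closed examples of the second case include the standard real projective spaces and the unit cotangent bundles \cite{EP00,CN16}. For diamonds, the theorem also recovers dynamics from the order.

\begin{cor}\label{cor:diamond}
Let $M,M'$ be closed and $\Oo,\Oo'$ orderable. If the diamonds $\D(\id,\psi)$ and $\D(\id,\psi')$ are isomorphic as ordered sets, then
\[
\Pi\psi'=\theta\,(\Pi\psi)^{\epsilon(\theta)}\theta^{-1}
\]
for some diffeomorphism $\theta:M\to M'$ with $\theta_*\xi=\xi'$.
\end{cor}

For instance, let $(\phi^\alpha_t)$ be the Reeb flow of a contact form $\alpha$. The spectral ball of radius $r$ about the identity is $\D(\phi^\alpha_{-r},\phi^\alpha_r)$, so its order determines the topological entropy of $\phi^\alpha_{2r}$. When the Reeb flow has positive entropy, balls of different radii are therefore never isomorphic, however small they are. In the flat model $C^\infty(M,\R)$ all balls are isomorphic.

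\subsection{Isometries}

Let now $(M,\ker\alpha)$ and $(M',\ker\alpha')$ be closed, with $\Oo$ and $\Oo'$ orderable. The spectral pseudo-distance $\dspec^\alpha$ and the Shelukhin--Hofer pseudo-distance $\dSH^\alpha$ are recalled in Section~\ref{sec:dist}. They are tied to the open relation $\ll$ rather than to $\preceq$. This relation requires a separate argument, but it is equally rigid.

\begin{thm}\label{thm:chrono}
Let $F:\Oo\to\Oo'$ be a bijection such that $A\ll B$ if and only if $F(A)\ll F(B)$. Then there is a standard map $S$ with $\dspec^{\alpha'}(F(A),S(A))=0$ for all $A$.
\end{thm}

\begin{thm}\label{thm:isom}
Let $(\ud,\ud')$ be either $(\dspec^\alpha,\dspec^{\alpha'})$ or $(\dSH^\alpha,\dSH^{\alpha'})$. A bijection $F:(\Oo,\ud)\to(\Oo',\ud')$ is an isometry if and only if there is a diffeomorphism $\theta:M\to M'$ with $\theta^*\alpha'=\pm\alpha$ such that
\[
\ud'\big(F(A),\,\theta A\theta^{-1}F(\id)\big)=0\qquad\text{for all }A\in\Oo.
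\]
\end{thm}

Two elements at distance zero have the same image under $\Pi$. So both conclusions are equalities at the level of contactomorphisms.

\subsection{Discussion}

The analogy between contact orderability and Lorentzian causality has been developed in \cite{CN20,Hedicke,ABP}. From this point of view our theorems correspond to those of Alexandrov \cite{Alexandrov}, Zeeman \cite{Zeeman} and Malament \cite{Malament}, which recover the conformal structure of a spacetime from its causal relations. For Hofer's metric, the study of isometries goes back to Lalonde and Polterovich \cite{LP}.

The closest earlier reconstruction result in contact geometry known to us is due to Banyaga and McInerney \cite{BM}. Following Filipkiewicz \cite{Filipkiewicz}, they recover a contact structure from the \emph{group law} of its automorphism group. Our task is to recover the group law from the order. Once this is done we conclude in the classical way, with the theorems of Rubin \cite{Rubin} and Bochner--Montgomery \cite{MZ}.

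The proof of Theorem~\ref{thm:order} has two parts. We first read the regular open subsets of $M$ from the order above a given element $A$. For lattices of functions this idea belongs to the tradition of Kaplansky \cite{Kaplansky} and Shirota \cite{Shirota}. Here it rests on orderability and on the squeezing of Darboux balls, which was used in a related way in \cite{FPR}. We then compare the readings made at different elements $A$, using the fact that a graph meets each horizontal and each vertical of $M\times M$ exactly once. This second part has no counterpart for general Legendrians, and Section~\ref{sec:leg} shows that the classification fails for them.

For Theorem~\ref{thm:chrono}, the first part is replaced by local flatness, Baire's theorem and an argument with peak functions in the spirit of Holszty\'nski \cite{Holsztynski}. Flatness of $\uG$ is proved in \cite[Corollaries 5.1 and 5.2]{AA24} under a stronger orderability assumption, so we prove it here under the one we use.

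\subsection*{Organization of the article}
Section~\ref{sec:prelim} contains the conventions and the tools common to both proofs. Theorem~\ref{thm:order} and Corollary~\ref{cor:diamond} are proved in Section~\ref{sec:order}, and Theorems~\ref{thm:chrono} and~\ref{thm:isom} in Section~\ref{sec:isom}. Section~\ref{sec:leg} gives the Legendrian counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}\label{sec:conv}

Fix a contact form $\alpha$ defining $\xi$ and its coorientation. The Hamiltonian of an isotopy $(A_t)$ is defined by $H_t\circ A_t=\alpha(\partial_tA_t)$. If $t\in[0,1]$ and $A_0=\id$, we say that $H$ \emph{generates} $A_1\in\Oo$. The flow of an autonomous Hamiltonian $K$ is written $\exp(tK)$. Elements of $\Oo$ act on $M$ through $\Pi$, and $\ker\Pi$ is central. The relations $\preceq$ and $\ll$ are bi-invariant, and $A\prec B$ means that $A\preceq B$ and $A\neq B$.

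If $g^*\alpha=e^\lambda\alpha$, put $g_*H:=(e^\lambda H)\circ g^{-1}$. We use three standard rules.
\begin{itemize}
\item If $H$ generates $A$, then $g_*H$ generates $gAg^{-1}$.
\item If $H_t$ generates $A$, then $-H_{1-t}$ generates $A^{-1}$.
\item If $(A_t)$ and $(B_t)$ have Hamiltonians $H_t$ and $K_t$, then $(A_tB_t)$ has Hamiltonian $H_t+(A_t)_*K_t$.
\end{itemize}

Let $(\psi_t)$ be a non-negative isotopy starting at $\id$. A zero of its Hamiltonian $H_t$ is a minimum, so the contact vector field vanishes there. Hence the conditions ``$\psi_t(y)=y$ for all $t$'', ``$H_t(y)=0$ for all $t$'' and ``$H_t(\psi_t(y))=0$ for all $t$'' are equivalent. We then call the point $y$ \emph{stationary}.

If $g^*\alpha=e^\lambda\alpha$, the graph $\gr(g):=\{(x,g(x),\lambda(x))\}$ is Legendrian in $M\times M\times\R$ for the form $\pi_2^*\alpha-e^s\pi_1^*\alpha$. A neighborhood of $\gr(\id)$ is strictly contactomorphic to a neighborhood of the zero section in $J^1M$. When the graphs of an isotopy are given there by $1$-jets $j^1f_t$, the values of $\partial_tf_t$ are those of the Hamiltonian at the corresponding points $\pi_2(j^1f_t)$.

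\begin{lem}\label{lem:loop}
A non-negative loop $(\psi_t)$ in $\G$, based at $\id$ and stationary on a non-empty open set, is constant. In particular $\G$ and $\uG$ are orderable when $M$ is not compact.
\end{lem}

\begin{proof}
Let $\Omega$ be the interior of the stationary set and let $x\in\overline\Omega$. Every $\psi_t$ has the same infinite jet at $x$ as the identity, so $\gr(\psi_t)$ is tangent to $\gr(\id)$ at $(x,x,0)$. By compactness of the time interval, the pieces of these graphs through $(x,x,0)$ are the $1$-jets of a smooth family of functions $f_t$ on a fixed neighborhood of $x$. We have $\partial_tf_t\geq0$ and $f_0=f_1=0$, so $f_t=0$. Thus $x\in\Omega$, and $\Omega=M$ by connectedness.
\end{proof}

This elementary fact may be folklore. For $\R^{2n+1}$, orderability is due to Bhupal \cite{Bhupal}.

For $\Omega\subset M$ open, let $\Oo_\Omega$ be the subgroup of elements generated by Hamiltonians compactly supported in $\Omega$. The subgroups attached to disjoint sets commute. If $\Omega$ is connected, $\Oo_\Omega$ acts transitively on $k$-tuples of distinct points of $\Omega$, for every $k$.

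Equip $\R^{2n+1}$ with the form $\ud z+\frac12\sum(x_i\ud y_i-y_i\ud x_i)$. A \emph{ball} in $M$ is the image under a contact embedding of an open Euclidean ball centered at the origin. A \emph{cell} is the image of a strictly smaller concentric ball. For each cell $V$ we fix a smooth function $K_V\geq0$ with $\{K_V>0\}=V$.

\begin{lem}\label{lem:shrink}
Let $W$ be a ball, $g\in\Oo_W$, $N\subset W$ a non-empty open set and $\varepsilon>0$. There is $h\in\Oo_W$ such that $hgh^{-1}$ is generated by a Hamiltonian $G$ supported in $N$ with $|G|\leq\varepsilon$.
\end{lem}

\begin{proof}
On a given compact subset of $W$, the dilation $(x,y,z)\mapsto(sx,sy,s^2z)$ with $0<s\leq1$ agrees with an element of $\Oo_W$. It multiplies Hamiltonians by $s^2$ and shrinks supports to the center. Compose it, for small $s$, with a fixed element of $\Oo_W$ sending the center into $N$.
\end{proof}

By definition $\Zz$ is the union of the groups $\ker\Pi\cap\Oo_W$ over all balls $W$. Its elements are central. By Lemma~\ref{lem:shrink} and transitivity, each of them is generated by arbitrarily small Hamiltonians supported in any given non-empty open set. In particular $\Zz$ is a subgroup.

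\subsection{Selectors and distances}\label{sec:dist}

Let $M$ be closed and $\Oo$ orderable, and write $\phi_t$ for the Reeb flow. Put
\[
c_+(\psi):=\inf\{t\mid\psi\preceq\phi_t\},\qquad c_-(\psi):=\sup\{t\mid\phi_t\preceq\psi\}.
\]

\begin{thm}[{\cite[Theorem 1.2]{AA23}, \cite[Section 2.3]{AA24}}]\label{thm:selectors}
The maps $c_-\leq c_+$ are real-valued and non-decreasing, and they have the following properties.
\begin{enumerate}[ 1.]
\item $c_\pm(\id)=0$ and $c_\pm(\phi_t\psi)=t+c_\pm(\psi)$.
\item $c_+(\varphi\psi)\leq c_+(\varphi)+c_+(\psi)$ and $c_-(\psi)=-c_+(\psi^{-1})$.
\item If $H$ generates $\psi$, then $\int_0^1\min H_t\,\ud t\leq c_-(\psi)\leq c_+(\psi)\leq\int_0^1\max H_t\,\ud t$.
\item (non-degeneracy) If $c_-(\psi)=c_+(\psi)=t$, then $\Pi\psi=\Pi\phi_t$.
\end{enumerate}
\end{thm}

The \emph{spectral} pseudo-distance is $\dspec^\alpha(A,B):=\max\{c_+(AB^{-1}),-c_-(AB^{-1})\}$. The \emph{Shelukhin--Hofer} pseudo-distance \cite{Shelukhin} $\dSH^\alpha(A,B)$ is the infimum of $\int_0^1\max|H_t|\,\ud t$ over all $H$ generating $AB^{-1}$. Both are invariant under right translations and under left translation by $\phi_t$, and $\dspec^\alpha\leq\dSH^\alpha$. Note that
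\[
A\ll B\iff c_-(BA^{-1})>0.
\]
Consequently diamonds are open for $\dspec^\alpha$, and open spectral balls are diamonds.

Diamonds are also connected by isotopies. Indeed, an element of $\D(\id,B)$ can be slid back along a positive isotopy until it is generated by a Hamiltonian with values in $(0,c_-(B))$. These Hamiltonians form a convex set, and they all generate elements of $\D(\id,B)$.

\subsection{Three reconstruction lemmata}

The first lemma pastes together two germs of contactomorphisms.

\begin{lem}\label{lem:paste}
Let $\eta\in(0,+\infty]$ and let $A_1,A_2\in\Oo$ be generated by Hamiltonians of absolute value less than $\eta$. Let $y_1,y_2\in M$ satisfy $y_1\neq y_2$ and $A_1^{-1}y_1\neq A_2^{-1}y_2$. Then there are $C\in\Oo$ and isotopies $(B_i^t)$ from $A_i$ to $C$, for $i=1,2$, such that the Hamiltonian of $(B^t_i)$ vanishes on a fixed neighborhood of $y_i$. Moreover each $B_i^t$ is a product of two elements generated by Hamiltonians of absolute value less than $\eta$.
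\end{lem}

\begin{proof}
Let $(A_i^t)$ be the given isotopies, $H_i$ their Hamiltonians, and $x_i:=A_i^{-1}y_i$. The points $A_1^tx_1$ and $A_2^tx_2$ differ for $t=0$ and $t=1$. Contact vector fields span $TM$ and $\dim M\geq2$. So after a generic $C^\infty$-small perturbation of $(A_2^t)$ with fixed endpoints, these points differ for all $t$. Choose cut-off functions $\rho_i^t$, with disjoint supports for each $t$ and equal to $1$ near $A_i^tx_i$. Let $(C^t)$ be generated by $\rho_1H_1+\rho_2H_2$. Then $C^t=A_i^t$ on a fixed neighborhood of $x_i$. The isotopy $B_i^t:=A_i(A_i^t)^{-1}C^t$ goes from $A_i$ to $C:=C^1$ and agrees with $A_i$ on that neighborhood.
\end{proof}

\begin{lem}\label{lem:rows}
Let $\G$ act by homeomorphisms on a Hausdorff space $\Ss$, so that every non-empty invariant open set is dense. Let $\Nn\ni\id$ generate $\Oo$, and let $(e_A)_{A\in\Nn}$ be homeomorphisms from $\Ss$ to a space $\Ss'$ such that
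\begin{equation}\label{eq:rows}
e_{A_1}y_1=e_{A_2}y_2\quad\Longrightarrow\quad y_1=y_2\ \text{ or }\ A_1^{-1}y_1=A_2^{-1}y_2.
\end{equation}
Then either $e_A=e_\id$ for all $A\in\Nn$, or $e_A=e_\id A^{-1}$ for all $A\in\Nn$.
\end{lem}

\begin{proof}
Put $r_A:=e_A^{-1}e_\id$ and fix $y\in\Ss$. By \eqref{eq:rows}, any two of the points $(A^{-1}r_Ay,r_Ay)$ of $\Ss\times\Ss$ share a coordinate. Such a set of points lies in one row or in one column, and this one contains $(y,y)$. So $\Ss$ is the union of the closed sets
\[
\Ss_1:=\{y\mid r_Ay=y\text{ for all }A\in\Nn\},\qquad \Ss_2:=\{y\mid r_Ay=Ay\text{ for all }A\in\Nn\}.
\]
The bijection $r_A$ is the identity on $\Ss_1$, hence it preserves $\Ss\setminus\Ss_1$, where it agrees with $A$. Thus $\Ss\setminus\Ss_1$ is an invariant open set. If it is empty then $\Ss_1=\Ss$. Otherwise it is dense, and $\Ss_2=\Ss$.
\end{proof}

The last lemma is classical; we recall its proof.

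\begin{lem}\label{lem:smooth}
Every group isomorphism $\G\to\G'$ is the conjugation by a homeomorphism $\theta:M\to M'$. Any homeomorphism with $\theta\G\theta^{-1}=\G'$ is a diffeomorphism with $\theta_*\xi=\xi'$.
\end{lem}

\begin{proof}
Call a faithful action on a locally compact Hausdorff space without isolated points \emph{locally dense} if, for every open set $V$ and $x\in V$, the closure of the orbit of $x$ under the elements supported in $V$ is a neighborhood of $x$. Rubin's theorem \cite{Rubin} (see also \cite{BEM}) states that two locally dense actions of one group are conjugate by a homeomorphism. This gives the first assertion.

A continuous action of $\R$ on a manifold by smooth diffeomorphisms is a smooth action \cite[Chapter V]{MZ}. Hence $\theta$ conjugates compactly supported contact flows to smooth flows. Choose such flows $\varphi_1,\dots,\varphi_m$ whose vector fields form a basis at $x$. Then $t\mapsto\varphi_1^{t_1}\cdots\varphi_m^{t_m}x$ is a local parametrization of $M$, and its composition with $\theta$ is smooth. So $\theta$ is smooth, and likewise $\theta^{-1}$. Finally $\theta^*\xi'$ is a $\G$-invariant hyperplane field. The stabilizer of $x$ acts irreducibly on $\xi_x$, so $\xi_x$ is its only invariant hyperplane. Thus $\theta^*\xi'=\xi$.
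\end{proof}

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}

Throughout this section $\Oo$ and $\Oo'$ are orderable.

\subsection{Supports}

\begin{definition}
The \emph{order support} $s(\psi)$ of $\psi\succeq\id$ is the set of points which fail to be stationary for at least one non-negative isotopy from $\id$ to $\psi$ in $\Oo$.
\end{definition}

This set is open and $\psi$ is the identity outside it. We have $s(h\psi h^{-1})=h(s(\psi))$, and $\id\preceq\varphi\preceq\psi$ implies $s(\varphi)\subset s(\psi)$. By orderability, $s(\psi)$ is empty if and only if $\psi=\id$.

\begin{lem}\label{lem:below}
If $y\in s(\psi)$, there are a neighborhood $N$ of $y$ and $\varepsilon>0$ such that $g\preceq\psi$ whenever $g$ is generated by a Hamiltonian $G\leq\varepsilon$ supported in $N$.
\end{lem}

\begin{proof}
Let $(\psi_t)$ be a non-negative isotopy from $\id$ to $\psi$ for which $y$ is not stationary, with Hamiltonian $H_t$. The function $P_t:=(\psi_t^{-1})_*H_t\geq0$ is positive at $y$ for some $t$. So there are a neighborhood $N$ of $y$ and a smooth function $\kappa\geq0$ on $[0,1]$ such that $P_t\geq\kappa(t)$ on $N$ and $\varepsilon:=\int\kappa>0$. After a reparametrization of time, $g^{-1}$ is generated by a Hamiltonian $G'_t\geq-\kappa(t)$ supported in $N$. Then $\psi g^{-1}$ is generated by $(\psi_t)_*(P_t+G_t')\geq0$.
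\end{proof}

The next lemma controls all non-negative isotopies ending at $\psi$, however far they wander.

\begin{lem}\label{lem:confine}
Let $W$ be a finite union of pairwise disjoint balls. If $\psi\in\Oo_W$ and $\psi\succeq\id$, then $s(\psi)\subset W$.
\end{lem}

\begin{proof}
Suppose that $y\in s(\psi)\setminus W$, and take any two disjoint balls $W_1,W_2$. Shrink the support of $\psi$ inside each component of $W$, which does not move $y$, and use transitivity on tuples. This gives conjugates $\psi_1\in\Oo_{W_1}$ and $\psi_2\in\Oo_{W_2}$ of $\psi$ such that $s(\psi_1)$ meets $W_2$ and $s(\psi_2)$ meets $W_1$.

Let $g\in\Oo_{W_2}$. By Lemmata~\ref{lem:shrink} and~\ref{lem:below}, there is $h\in\Oo_{W_2}$ with $hgh^{-1}\preceq\psi_1$. Since $h$ commutes with $\psi_1$, we get $g\preceq\psi_1$. In particular $\psi_2^2\preceq\psi_1$. Symmetrically $\psi_1\preceq\psi_2$. Hence $\psi_2\preceq\id$, and orderability gives $\psi=\id$. This contradicts $y\in s(\psi)$.
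\end{proof}

Let $V$ be a finite union of cells with pairwise disjoint closures. Say that $\psi$ has \emph{type $V$} if it is generated by a Hamiltonian $H\geq0$ with $\{H_t>0\}=V$ for all $t$. Applying Lemma~\ref{lem:confine} to slightly larger balls gives $V\subset s(\psi)\subset\overline V$. Since $s(\psi)$ is open,
\begin{equation}\label{eq:type}
s(\psi)=V\quad\text{for every $\psi$ of type $V$.}
\end{equation}

\subsection{Regular open sets}

An open set is \emph{regular} if it is the interior of its closure. The regular open subsets of $M$ form a complete Boolean algebra $\RO(M)$, in which the join $\bigvee$ of a family is the interior of the closure of its union. Every element is a join of cells, and $\G$ acts faithfully on $\RO(M)$. For $A\preceq B$, let $s(A,B)\in\RO(M)$ be the interior of the closure of $s(BA^{-1})$.

Let $F:\D\to\D'$ be an order isomorphism between domains.

\begin{lem}\label{lem:boolean}
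For every $A\in\D$ there is a unique isomorphism $\Theta_A:\RO(M)\to\RO(M')$ such that, for all $A\preceq B$ in $\D$,
\begin{equation}\label{eq:Theta}
\Theta_A\,s(A,B)=s(F(A),F(B))=\Theta_B\,s(A,B).
\end{equation}
\end{lem}

\begin{proof}
Fix $A$ and let $I:=\{B\in\D\mid A\prec B\}$. For $B,C\in I$, write $B\perp C$ if no element of $I$ lies below both. By Lemma~\ref{lem:below} and the monotonicity of supports,
\[
B\perp C\iff s(A,B)\cap s(A,C)=\emptyset.
\]
By \eqref{eq:type}, every cell $V$ is of the form $s(A,B)$: take $B=\exp(\tau K_V)A$ with $\tau>0$ small. It follows that $V\mapsto\{B\in I\mid s(A,B)\subset V\}$ is an order isomorphism from $\RO(M)$ onto the collection of sets
\[
J^\perp:=\{B\in I\mid B\perp C\text{ for all }C\in J\},\qquad J\subset I,
\]
and that it sends $s(A,B)$ to $\{B\}^{\perp\perp}$. This collection is defined by the order alone. So $F$ induces a unique isomorphism $\Theta_A^+$ with $\Theta^+_As(A,B)=s(F(A),F(B))$ for $B\in I$. In the same way, the elements below $A$ give an isomorphism $\Theta_A^-$ with $\Theta_A^-s(C,A)=s(F(C),F(A))$ for $C\prec A$.

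It remains to see that $\Theta_A^+=\Theta_A^-$. Let $V$ be a cell, $B:=\exp(\tau K_V)A$ and $C:=\exp(-\tau K_V)A$, with $\tau>0$ small. By \eqref{eq:type}, $s(A,B)=s(C,B)=s(C,A)=V$. These three pairs give, in turn,
\[
\Theta_A^+V=\Theta_B^-V=\Theta_C^+V=\Theta_A^-V.
\]
Isomorphisms preserve joins, so $\Theta_A^+=\Theta_A^-$.
\end{proof}

Put $\Xi_A:=F(A)^{-1}\circ\Theta_A$. One may think of $(\Xi_A,\Theta_A)$ as the two coordinates of a map from the graph of $A$ to the graph of $F(A)$. We now show that this map depends on $A$ only locally. Call a pair $A\preceq B$ in $\D$ a \emph{step along the cell $W$} if $BA^{-1}$ has type $W$.

\begin{lem}\label{lem:steps}
Let $(A_t)_{t\in[0,1]}$ be an isotopy in $\D$ whose Hamiltonian is supported in a compact subset of a union of cells $W_1,\dots,W_m$. Then $A_0$ and $A_1$ are joined by a finite chain of steps along these cells, each taken upwards or downwards.
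\end{lem}

\begin{proof}
This is the usual fragmentation. Let $H$ be the Hamiltonian, and take functions $\rho_j\geq0$, compactly supported in $W_j$, whose sum is $1$ on the support of $H$. On a time interval $[t,t+\delta]$, let $\psi_j$ be generated by $(\rho_1+\dots+\rho_j)H$. Thus $\psi_0=\id$ and $\psi_mA_t=A_{t+\delta}$. For small $\delta$, the element $g_j:=\psi_j\psi_{j-1}^{-1}$ is generated in time one by a Hamiltonian $G$ supported in a fixed compact subset of $W_j$, with $|G|=O(\delta)$ uniformly in $t$.

Put $C:=\psi_{j-1}A_t$ and $k:=\exp(\tau K_{W_j})$. Choose first $\tau>0$ and then $\delta$ small. Then $C$, $kC$ and $g_jC$ lie in $\D$, because a diamond is open for $\dspec^\alpha$ and the isotopy is compact. Moreover $kg_j^{-1}$ is generated by $\exp(s\tau K_{W_j})_*(\tau K_{W_j}-G_{1-s})$, $s\in[0,1]$, so it has type $W_j$. Hence $C\preceq kC$ and $g_jC\preceq kC$ are steps along $W_j$.
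\end{proof}

\begin{lem}\label{lem:local}
Let $(A_t)_{t\in[0,1]}$ be an isotopy in $\D$ whose Hamiltonian vanishes on a fixed neighborhood of the closure of a cell $V$. Then $\Theta_{A_0}V=\Theta_{A_1}V$ and $\Xi_{A_0}V=\Xi_{A_1}V$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:steps} it suffices to treat a step $A\preceq B$ along a cell $W$ with $\overline W\cap\overline V=\emptyset$. Put $C:=\exp(\tau K_V)A$ and $D:=\exp(\tau K_V)B$, with $\tau>0$ small. By \eqref{eq:type},
\[
s(A,B)=s(C,D)=W,\qquad s(A,C)=s(B,D)=V,\qquad s(A,D)=V\cup W.
\]
We apply \eqref{eq:Theta} to these five pairs. The set $\Theta_BV=\Theta_DV$ is contained in $\Theta_D(V\cup W)=\Theta_A(V\cup W)$, and it is disjoint from $\Theta_BW=\Theta_AW$. So $\Theta_BV\subset\Theta_AV$. Likewise $\Theta_AV=\Theta_CV$ is contained in $\Theta_D(V\cup W)$ and is disjoint from $\Theta_CW=\Theta_DW$. So $\Theta_AV\subset\Theta_DV=\Theta_BV$.

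Finally $F(B)F(A)^{-1}$ is the identity outside $s(F(A),F(B))=\Theta_AW$, in particular on $\Theta_AV$. Therefore $\Xi_AV=\Xi_BV$.
\end{proof}

\subsection{Recovering the group law}

\begin{prop}\label{prop:germ}
Suppose that $\id\in\D$ and $F(\id)=\id$. Then $\Theta_\id$ is induced by a diffeomorphism $\theta$ with $\theta_*\xi=\xi'$, and
\[
\Pi F(A)=\theta\,(\Pi A)^{\epsilon(\theta)}\theta^{-1}.
\]
This holds for all $A$ if $\D=\Oo$, and for all $A$ in a $C^\infty$-neighborhood of $\id$ if $\D$ is a diamond.
\end{prop}

\begin{proof}
If $\D=\Oo$ let $\eta=+\infty$. Otherwise choose $\eta>0$ such that $\D$ contains the spectral ball of radius $2\eta$ about $\id$. Let $\Nn$ be the set of elements generated by Hamiltonians of absolute value less than $\eta$. It generates $\Oo$, and in the second case it is a $C^\infty$-neighborhood of $\id$.

Let $(e_A)$ be either of the families $(\Theta_A)$ and $(\Xi_A)$. Fix $A_1,A_2\in\Nn$, and put $r:=e_{A_2}^{-1}e_{A_1}$ and $h:=A_2A_1^{-1}$. We claim that
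\begin{equation}\label{eq:join}
rV\subset V\vee hV\qquad\text{for all }V\in\RO(M).
\end{equation}
It is enough to check this for a cell $V$. Let $y_2\notin\overline V\cup h\overline V$ and $y_1\in\overline V$. Lemma~\ref{lem:paste} applies, and its isotopies stay in $\D$. By Lemma~\ref{lem:local} there are disjoint cells $V_i\ni y_i$ with $e_{A_i}V_i=e_CV_i$. Hence $rV_1\cap V_2=\emptyset$. Finitely many of the cells $V_1$ cover $\overline V$, so a neighborhood of $y_2$ misses $rV$. Thus $rV\subset\overline V\cup h\overline V$, which proves \eqref{eq:join}.

Let $\Ss$ and $\Ss'$ be the Stone spaces of $\RO(M)$ and $\RO(M')$. Regular open sets of $M$ are then the clopen subsets of $\Ss$, finite joins become unions, and the $e_A$ become homeomorphisms $\Ss\to\Ss'$. For $y\in\Ss$, applying \eqref{eq:join} to all clopen neighborhoods of $y$ gives $ry\in\{y,hy\}$. This is condition \eqref{eq:rows}. Since $\G$ is transitive on $M$, every non-empty invariant open subset of $\Ss$ is dense. So Lemma~\ref{lem:rows} applies to both families.

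Write $e:=\Theta_\id=\Xi_\id$. On $\RO(M')$ we have $F(A)=\Theta_A\Xi_A^{-1}$. Hence there is $\epsilon\in\{-1,0,1\}$ such that
\[
F(A)=eA^\epsilon e^{-1}\quad\text{on }\RO(M'),\qquad\text{for all }A\in\Nn.
\]
Take a cell $V$ and an element $k\in\Nn$ of type $V$. Then $F(k)$ is the endpoint of a non-constant non-negative isotopy which is stationary outside $eV$, and $eV$ is not dense. By Lemma~\ref{lem:loop} we have $\Pi F(k)\neq\id$. Therefore $\epsilon\neq0$.

As $\Nn$ generates $\Oo$, we get $e\G e^{-1}\subset\G'$. The same argument for $F^{-1}$ gives equality. By Lemma~\ref{lem:smooth} there is a diffeomorphism $\theta$ with $\theta_*\xi=\xi'$ such that $ege^{-1}=\theta g\theta^{-1}$ for all $g\in\G$. The interior of the fixed set of $g$ is the largest element of $\RO(M)$ below which $g$ acts trivially. So $e$ and $\theta$ agree on these interiors and on their Boolean complements. Every regular open set is a join of such complements, whence $e=\theta$ on $\RO(M)$.

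Finally suppose that $\epsilon=-\epsilon(\theta)$. Then $\theta k^{-\epsilon}\theta^{-1}$ is also the endpoint of a non-negative isotopy stationary outside $\theta(V)$. Together with the isotopy ending at $F(k)$, it forms a loop in $\G'$ that contradicts Lemma~\ref{lem:loop}. So $\epsilon=\epsilon(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $F$ be an order isomorphism. For $A_0\in\D$, apply Proposition~\ref{prop:germ} to the map $A\mapsto F(AA_0)F(A_0)^{-1}$ on the domain $\D A_0^{-1}$. If $\D=\Oo$, this gives a standard map $S$ with $\Pi F=\Pi S$ on $\D$.

If $\D$ is a diamond, it gives such a map near each point. Two standard maps $\G\to\G'$ which agree on a non-empty open set agree everywhere. Indeed, after translations they are isomorphisms or anti-isomorphisms that agree near $\id$. They are of the same kind because $\G$ is not abelian, and a neighborhood of $\id$ generates $\G$. Since $\D$ is connected, we again obtain $\Pi F=\Pi S$ on $\D$ for a single $S$.

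Replace $F$ by $S^{-1}F$, so that $F(A)=z(A)A$ with $z(A)\in\ker\Pi$. Only the identity of $M$ commutes with all of $\G$, so Proposition~\ref{prop:germ} now shows that $\Theta_A=\id$ for every $A$. Let $A\preceq B$ be a step along a cell $W$, and let $W^+$ be a ball containing $\overline W$. By \eqref{eq:Theta} we have $s(F(A),F(B))=W$. So both $F(B)F(A)^{-1}$ and $BA^{-1}$ belong to $\Oo_{W^+}$, and therefore $z(B)z(A)^{-1}\in\Zz$. By Lemma~\ref{lem:steps}, $z$ is constant modulo $\Zz$. The constant can be absorbed into $S$.

Conversely, standard maps are order isomorphisms. If $A\prec B$, then $z\preceq BA^{-1}$ for every $z\in\Zz$, by Lemma~\ref{lem:below} and the end of Section~\ref{sec:conv}. So any map of the form $A\mapsto z(A)A$ with $z(A)\in\Zz$ preserves $\preceq$. If it is bijective, its inverse has the same form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diamond}]
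Elements of $\Zz'$ are at spectral distance zero from $\id$, so diamonds are $\Zz'$-invariant. Theorem~\ref{thm:order} thus gives a standard map with $\D(S(\id),S(\psi))=\D(\id,\psi')$. If $\D(A,B)=\D(A_1,B_1)$, then $A_1\ll\phi_\varepsilon A$ and $A\ll\phi_\varepsilon A_1$ for all small $\varepsilon>0$. By non-degeneracy $\Pi A=\Pi A_1$, and similarly $\Pi B=\Pi B_1$. Hence $\Pi S(\id)=\id$ and $\Pi S(\psi)=\Pi\psi'$.
\end{proof}

\section{Characterization of the isometries}\label{sec:isom}

In this section $M,M'$ are closed, $\Oo,\Oo'$ are orderable, and $\ud$ denotes $\dspec^\alpha$ or $\dSH^\alpha$. We write $A\leq B$ for $c_-(BA^{-1})\geq0$. This holds if and only if every $C\ll A$ satisfies $C\ll B$. So $\leq$ is bi-invariant and is determined by $\ll$. A relation $A\leq B$ does not come with a non-negative isotopy, which is why the supports of Section~\ref{sec:order} are not available.

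\subsection{Local flatness}

Let $\Psi$ be a strict contact embedding of a neighborhood of the zero section of $J^1M$ into $M\times M\times\R$, with $\Psi(0_q)=(q,q,0)$. Each $C^3$-small $f\in C^\infty(M,\R)$ defines an element $\Phi(f)\in\Oo$ near $\id$ by $\gr(\Pi\Phi(f))=\Psi(j^1f)$. The map $\Phi$ is a chart for the $C^\infty$-topology. For this topology $\Oo$ is a connected, second countable Baire space, and $\ker\Pi$ is countable.

The map $\eta_f:=\pi_2\circ\Psi\circ j^1f$ is a diffeomorphism of $M$ close to the identity, and the isotopy $(\Phi(f_t))$ has Hamiltonian $\partial_tf_t\circ\eta_{f_t}^{-1}$. For a small constant $s$ we have $\Phi(f+s)=\phi_s\Phi(f)$ and $\eta_{f+s}=\phi_s\circ\eta_f$. Fix a Riemannian metric on $M$.

\begin{lem}\label{lem:quadratic}
There is $\varepsilon_0>0$ with the following property. If $\psi$ is generated by a Hamiltonian $H_t\leq\varepsilon_0\dist(\cdot,o)^2$ for some $o\in M$, then $c_-(\psi)\leq0$.
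\end{lem}

\begin{proof}
The condition $c_-(\psi)>0$ is invariant under conjugation, and a compact subset of $\G$ suffices to carry one point to any other. So we may fix $o$.

Take coordinates centered at $o$ in which $\alpha=\ud z+\frac12\sum(x_i\ud y_i-y_i\ud x_i)$, and put $u:=\frac12(|x|^2+|y|^2)$. Fix a small $\delta>0$. Let $\rho$ be a smooth even function, non-increasing on $[0,+\infty)$, equal to $1$ on $[-\delta,\delta]$ and positive exactly on $(-2\delta,2\delta)$. Let $\chi_s$ be the flow of $L:=z\rho(z)\rho(u)$, and write $\chi_s^*\alpha=e^{\lambda_s}\alpha$. Along the flow we have $\dot\lambda=\partial_zL$, $\dot u=u\,\partial_zL$, $\dot L=L\,\partial_zL$ and
\[
\dot z=L-u\,\partial_uL=z\rho(z)\big(\rho(u)-u\rho'(u)\big).
\]
So $u\circ\chi_s=e^{\lambda_s}u$, $L\circ\chi_s=e^{\lambda_s}L$, and $|z|$ is non-decreasing along orbits.

Let $s\geq0$. Outside the invariant box $\{u<2\delta,\ |z|<2\delta\}$ we have $\lambda_s=0$. Inside it, $e^{\lambda_s}u\leq2\delta$. Where $u\geq\delta$ this gives $e^{\lambda_s}|z|\leq4\delta$. Where $u\leq\delta$ we have
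\[
e^{\lambda_s}|z|\rho(z)=|L\circ\chi_s|\leq2\delta\rho(z),
\]
so $e^{\lambda_s}|z|\leq2\delta$. Therefore $e^{\lambda_s}\dist(\cdot,o)^2\leq C$ on $M$, with $C$ independent of $s\geq0$. It follows that $c_+(\chi_s\psi\chi_s^{-1})\leq C\varepsilon_0$.

Fix $K\geq0$ supported in $\{u<\delta,\ |z|<\delta\}$ such that $k:=\exp(K)$ acts non-trivially on $M$. By non-degeneracy $c_+(k)>0$. On this smaller box $\lambda_{-s}=-s$, so $c_+(\chi_s^{-1}k\chi_s)\leq e^{-s}\max K$. If $c_-(\psi)>0$, then $\chi_s^{-1}k\chi_s\preceq\psi$ for large $s$, and so $c_+(k)\leq C\varepsilon_0$. It suffices to take $\varepsilon_0<c_+(k)/C$.
\end{proof}

\begin{prop}\label{prop:flat}
For $r>0$ small enough and $f,g\in U:=\{\|\cdot\|_{C^3}<r\}$,
\[
c_-\big(\Phi(g)\Phi(f)^{-1}\big)=\min(g-f)\qquad\text{and}\qquad\ud(\Phi(f),\Phi(g))=\max|f-g|.
\]
In particular, $\ll$ and $\leq$ correspond in $U$ to the pointwise relations $<$ and $\leq$.
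\end{prop}

\begin{proof}
The path $f_t:=(1-t)f+tg$ shows that $c_-(\Phi(g)\Phi(f)^{-1})\geq\min(g-f)$ and that $\dSH^\alpha(\Phi(f),\Phi(g))\leq\max|f-g|$. For the reverse inequality on $c_-$, subtract a constant from $g$ so that $\min(g-f)=0$, attained at $q$. Then $o:=\eta_{f_t}(q)$ does not depend on $t$. The Hamiltonian $(g-f)\circ\eta_{f_t}^{-1}$ is at most $Cr\dist(\cdot,o)^2$ for a uniform constant $C$, so Lemma~\ref{lem:quadratic} applies when $r$ is small. Exchanging $f$ and $g$ then gives $\dspec^\alpha(\Phi(f),\Phi(g))=\max|f-g|$.
\end{proof}

We fix one small $r$ that works for both $M$ and $M'$. The elements at $\ud$-distance zero from $\id$ form a subgroup of $\ker\Pi$. Let $X$ be the quotient of $\Oo$ by this subgroup. It is a covering group of $\G$ on which $\ud$ is a distance, and $c_\pm$, $\ll$ and $\leq$ descend to it. We regard $\Phi$ as a chart of $X$, and define $X'$ and $\Phi'$ in the same way.

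\subsection{Automatic regularity}

A map which is continuous for $\ud$ has no evident reason to respect the charts. We show that it does so on a dense open set. The first step is the double commutator argument of \cite{EP93}.

\begin{lem}\label{lem:limit}
If $\ud(A_k,A)\to0$ and $\Pi A_k$ converges uniformly to a map $\psi:M\to M$, then $\psi=\Pi A$.
\end{lem}

\begin{proof}
We may assume that $A=\id$. If $\psi\neq\id$, some non-empty open set $V$ is displaced by $A_k$ for all large $k$. For $g,h\in\Oo_V$ we then have $[[A_k,g],h]=[g^{-1},h]$. Conjugation by a fixed element $g$ is Lipschitz for $\dspec^\alpha$, since the flow $g\phi_tg^{-1}$ has a bounded Hamiltonian. So the left-hand side tends to $\id$ for $\dspec^\alpha$. By non-degeneracy $\Pi(\Oo_V)$ is abelian, which is false.
\end{proof}

\begin{lem}\label{lem:baire}
Let $F:(X,\ud)\to(X',\ud')$ be continuous. There is a subset $\Rr\subset X$, open and dense for the $C^\infty$-topology, with the following property. For each $A\in\Rr$ there are $A'\in X'$, a convex $C^\infty$-open neighborhood $O\subset U$ of $0$ with $\Phi(O)A\subset\Rr$, and a map $T:O\to U'$ such that
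\[
F(\Phi(f)A)=\Phi'(Tf)A'\qquad\text{for }f\in O.
\]
Moreover $T$ is continuous from the $C^0$-norm to the $C^3$-norm.
\end{lem}

\begin{proof}
Let $Q:=\{g\in C^\infty(M',\R)\mid\|g\|_{C^4}\leq r/2\}$. We first show that $\Phi'(Q)$ is closed for $\ud'$. Suppose that $g_k\in Q$ and $\Phi'(g_k)\to B$. A subsequence of $(g_k)$ converges in $C^3$ to some $g$, and the corresponding contactomorphisms converge in $C^2$. By Lemma~\ref{lem:limit} their limit is $\Pi B$, so $\Psi'(j^1g)=\gr(\Pi B)$. This is a smooth submanifold transverse to the fibers of $J^1M'$. Hence $g$ is smooth, and $g\in Q$ by lower semicontinuity of the $C^4$-norm. By Proposition~\ref{prop:flat}, $B=\Phi'(g)$.

Countably many right translates $\Phi'(Q)A'$ cover $X'$. Their preimages under $F$ are closed for $\ud$, hence for the $C^\infty$-topology. By Baire's theorem the union $\Rr$ of their interiors is dense. The resulting maps $T$ are $C^0$-continuous by Proposition~\ref{prop:flat}. They take values in $Q$, on which the $C^0$- and $C^3$-topologies agree.
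\end{proof}

\subsection{Proof of Theorem \ref{thm:chrono}}

Here $\ud=\dspec^\alpha$. A bijection preserving $\ll$ in both directions sends diamonds to diamonds. It therefore induces a homeomorphism $F:(X,\ud)\to(X',\ud')$. The maps $T$ of Lemma~\ref{lem:baire} preserve $<$ and $\leq$ in both directions.

A \emph{well at $q$} is a smooth function $\beta\geq0$ which vanishes exactly at $q$. In the next lemma $B$ is arbitrary and need not lie in the chart.

\begin{lem}\label{lem:pinch}
Let $\beta$ be a well at $q$ with $f\pm\beta\in U$, let $y:=\eta_f(q)$, and let $B\in X$. Suppose that $\Phi(f)\leq B$ and $\Phi(f-\beta)\not\ll B$, or that $B\leq\Phi(f)$ and $B\not\ll\Phi(f+\beta)$. Then $B^{-1}y=\Phi(f)^{-1}y$.
\end{lem}

\begin{proof}
We treat the first case; the second is symmetric. Put $\psi:=\Phi(f)B^{-1}\leq\id$ and suppose that $\psi^{-1}y\neq y$. Choose $K$ with $K(y)>0$ and $K(\psi^{-1}y)=0$. For small $t$ we can write
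\[
\exp(tK)\,\psi\,\exp(-tK)\,B=\Phi(f_t),\qquad f_0=f.
\]
By bi-invariance $\Phi(f_t)\leq B$. The Hamiltonian of this path at $t=0$ is $K-\psi_*K$, which is positive at $y$. So $\partial_tf_t(q)>0$ at $t=0$, and $f_t>f-\beta$ everywhere for small $t>0$. Thus $\Phi(f-\beta)\ll\Phi(f_t)\leq B$, a contradiction.
\end{proof}

\begin{lem}\label{lem:homeo}
Let $A$, $O$ and $T$ be as in Lemma~\ref{lem:baire}. There are homeomorphisms $h_f:M\to M'$, depending continuously on $f\in O$, with the following property. If $\beta$ is a well at $q$ and $f\pm\beta\in O$, then $T(f+\beta)-Tf$ and $Tf-T(f-\beta)$ are wells at $h_f(q)$.
\end{lem}

\begin{proof}
If $\beta$ is a well at $q$ with $f\pm\beta\in O$, then $T(f+\beta)-T(f-\beta)$ is non-negative and has a zero. Let $\Sigma_f(q)\subset M'$ be the set of all zeros obtained in this way. At such a zero, the three functions $T(f-\beta)\leq Tf\leq T(f+\beta)$ agree.

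\emph{The set $\Sigma_f(q)$ is a single point.} Fix one well $\beta_0$ as above and put $f_k:=f+1/k$ for large $k$. Let $p_k$ be a zero of $T(f_k+\beta_0)-T(f_k-\beta_0)$. Passing to a subsequence, $p_k$ converges to some $p_\infty\in\Sigma_f(q)$. Suppose that a point $p\neq p_\infty$ of $\Sigma_f(q)$ comes from a well $\beta$. Take a smooth $\rho:M'\to[0,1]$ equal to $0$ at $p$ and to $1$ near $p_\infty$. For large $k$ the function
\[
g_k:=Tf+\rho\,(Tf_k-Tf)
\]
belongs to $U'$. It lies between $Tf$ and $Tf_k$, it agrees with $T(f-\beta)$ at $p$, and it agrees with $T(f_k+\beta_0)$ at $p_k$. Since $F$ is onto, there is $B_k$ with $F(B_kA)=\Phi'(g_k)A'$. Then
\[
\Phi(f)\leq B_k\leq\Phi(f_k),\qquad\Phi(f-\beta)\not\ll B_k,\qquad B_k\not\ll\Phi(f_k+\beta_0).
\]
Put $y:=\eta_f(q)$. Lemma~\ref{lem:pinch}, applied to $f$ and to $f_k$, shows that $B_k^{-1}$ sends both $y$ and $\phi_{1/k}y$ to $\Phi(f)^{-1}y$. For large $k$ these two points are distinct, which is absurd. We may therefore write $\Sigma_f(q)=\{h_f(q)\}$.

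\emph{Continuity.} If $(f_k,q_k)\to(f,q)$, choose wells $\beta_k$ at $q_k$ converging in $C^\infty$ to $\beta_0$. The function $T(f_k+\beta_k)-T(f_k-\beta_k)$ vanishes at $h_{f_k}(q_k)$. So every accumulation point of $h_{f_k}(q_k)$ lies in $\Sigma_f(q)$.

\emph{Bijectivity.} If $v(q)>0$, then $f+tv>f-\beta_0$ for small $t>0$. Therefore
\begin{equation}\label{eq:strict}
T(f+tv)>Tf\quad\text{at }h_f(q).
\end{equation}
If $v(q)<0$, the opposite strict inequality holds. Taking $v$ with opposite signs at two given points shows that $h_f$ is injective. So $\dim M\leq\dim M'$, and the same argument for $F^{-1}$ gives equality. By invariance of domain and connectedness, $h_f$ is a homeomorphism.

Finally let $\beta$ be a well at $q$ with $f\pm\beta\in O$. The function $T(f+\beta)-Tf$ vanishes at $h_f(q)$. For $q_1\neq q$ it is positive at $h_f(q_1)$, by \eqref{eq:strict} and the inequality $T(f+\beta)\geq T(f+t\beta)$. The case of $f-\beta$ is the same.
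\end{proof}

For $C=\Phi(f)A$ with $f\in O$, define homeomorphisms $M\to M'$ by
\[
\Theta_C:=\eta'_{Tf}\circ h_f\circ\eta_f^{-1},\qquad\Xi_C:=F(C)^{-1}\circ\Theta_C.
\]
They do not depend on the charts. To see this, recall that a discriminant point of a contactomorphism is a fixed point at which it preserves $\alpha$. For $f\leq g$, the discriminant points of $\Phi(g)\Phi(f)^{-1}$ are the images under $\eta_f$ of the zeros of $g-f$. So whenever $D\geq C$ is $C^\infty$-close to $C$ and $y$ is the only discriminant point of $DC^{-1}$, the only discriminant point of $F(D)F(C)^{-1}$ is $\Theta_C(y)$. Thus $\Theta_C$ and $\Xi_C$ are defined for all $C\in\Rr$, and they depend continuously on $C$.

\begin{lem}\label{lem:local2}
Let $(A_t)_{t\in[0,1]}$ be an isotopy whose Hamiltonian vanishes on an open set $\Omega$, with $A_0,A_1\in\Rr$. Then $\Theta_{A_0}=\Theta_{A_1}$ and $\Xi_{A_0}=\Xi_{A_1}$ on $\Omega$.
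\end{lem}

\begin{proof}
Say that $C$ \emph{touches $D$ at $y$} if $C=\Phi(f)A$ and $D=\Phi(f+\beta)A$, where $A\in X$, the functions $f$ and $f+\beta$ lie in $U$, and $\beta$ is a well at $\eta_f^{-1}(y)$. We first prove that if moreover $C,D\in\Rr$, then $\Theta_C(y)=\Theta_D(y)$ and $\Xi_C(y)=\Xi_D(y)$.

Put $C^+:=\Phi(f+\varepsilon\beta)A$ and $D^-:=\Phi(f+(1-\varepsilon)\beta)A$ with $\varepsilon>0$ small, so that $C^+\leq D^-$. By Lemma~\ref{lem:homeo}, $F(C^+)$ is obtained from $F(C)$ by adding a well in a chart. Hence an isotopy starting at $F(C)$, whose initial Hamiltonian is negative at $\Theta_C(y)$, is $\ll F(C^+)$ for small positive times. In the same way an isotopy starting at $F(D)$, whose initial Hamiltonian is positive at $\Theta_D(y)$, is $\gg F(D^-)$ for small positive times. If $\Theta_C(y)\neq\Theta_D(y)$, choose $K$ negative at the first point and positive at the second. For small $t>0$,
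\[
\exp(tK)F(C)\ll F(C^+)\leq F(D^-)\ll\exp(tK)F(D).
\]
This gives $C\ll D$, which is false. If $\Xi_C(y)\neq\Xi_D(y)$, the same argument applies to $F(C)\exp(tK)$ and $F(D)\exp(tK)$.

Now let $y\in\Omega$ and fix a well $\beta\in U$ at $y$. For a fine subdivision $(t_i)$ of $[0,1]$ we have $A_{t_{i+1}}=\Phi(g_i)A_{t_i}$, where $g_i$ vanishes on $\Omega$ and is so small that $\beta-g_i$ is a well at $y$. Then both $A_{t_i}$ and $A_{t_{i+1}}$ touch $D_i:=\Phi(\beta)A_{t_i}$ at $y$. Touching at $y$ is invariant under right translations. For $g$ in a dense open subset of $X$, all the elements $A_{t_i}g$ and $D_ig$ belong to $\Rr$. For such $g$ we get $\Theta_{A_0g}(y)=\Theta_{A_1g}(y)$, and likewise for $\Xi$. Let $g$ tend to $\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chrono}]
After right translations we may assume that $\id\in\Rr$ and $F(\id)=\id$. Let $(e_A)_{A\in\Rr}$ be either $(\Theta_A)$ or $(\Xi_A)$. We check \eqref{eq:rows} with $\Ss=M$.

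Suppose that $e_{A_1}y_1=e_{A_2}y_2=:p$, with $y_1\neq y_2$ and $A_1^{-1}y_1\neq A_2^{-1}y_2$. Lemma~\ref{lem:paste} gives an element $C$ and isotopies from $A_i$ to $C$ whose Hamiltonians vanish on disjoint open neighborhoods $V_i$ of $y_i$. Choose $g$ with $Cg\in\Rr$, so close to $\id$ that $A_ig\in\Rr$ and $e_{A_ig}^{-1}(p)\in V_i$. By Lemma~\ref{lem:local2}, $e_{Cg}=e_{A_ig}$ on $V_i$. So $p$ has two preimages under $e_{Cg}$, a contradiction.

Apply Lemma~\ref{lem:rows}, with $\Nn$ the preimage of $\Rr$ in $\Oo$, and put $\theta:=\Theta_\id$. There is $\epsilon\in\{-1,0,1\}$ with $\Pi F(A)=\theta(\Pi A)^\epsilon\theta^{-1}$ on $\Rr$. By density of $\Rr$ and Lemma~\ref{lem:limit}, this holds on all of $X$. As $F$ is onto, $\epsilon\neq0$ and $\theta\G\theta^{-1}=\G'$. By Lemma~\ref{lem:smooth}, $\theta$ is a diffeomorphism with $\theta_*\xi=\xi'$.

The map $S(A):=\theta A^\epsilon\theta^{-1}$ preserves or reverses $\ll$, so it induces a homeomorphism $(X,\ud)\to(X',\ud')$. We have $F(A)=z(A)S(A)$, where $z$ takes values in a countable central subgroup and is $\ud'$-continuous. A countable metric space is totally disconnected, so $z$ is constant and $F=S$ on $X$. In particular $S$ preserves $\ll$, that is, $\epsilon=\epsilon(\theta)$.
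\end{proof}

\subsection{Proof of Theorem \ref{thm:isom}}

We recover the selectors from the distance by following Reeb rays to infinity.

\begin{lem}\label{lem:reeb}
Let $A,B\in X$.
\begin{enumerate}[ 1.]
\item If $\ud(A,B)=s$ and $\ud(B,\phi_{s+t}A)=t$, then $\Pi B=\Pi(\phi_sA)$.
\item $c_+(AB^{-1})=\lim_{s\to+\infty}\big(\ud(\phi_sA,B)-s\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first statement we have $c_+(BA^{-1})\leq s$ and $s+t+c_+(AB^{-1})\leq t$. So $c_-(BA^{-1})\geq s$, and non-degeneracy applies.

The second statement is clear for $\dspec^\alpha$, and this gives the lower bound for $\dSH^\alpha$. Let $c>c_+(AB^{-1})$. Then $\phi_{-c}AB^{-1}$ is generated by some $H\leq0$. So $\phi_sAB^{-1}$ is generated by $s+c+H_t\circ\phi_{-t(s+c)}$, which takes values in $[0,s+c]$ for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isom}]
If $\theta^*\alpha'=\pm\alpha$, conjugation by $\theta$ changes a Hamiltonian $H$ into $\pm H\circ\theta^{-1}$, so it is an isometry. Conversely let $F$ be an isometry, regarded as a map $X\to X'$. We may assume that $F(\id)=\id$. Write $\phi'_t$ for the Reeb flow of $\alpha'$.

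Let $A\in\Rr$ and $T$ be given by Lemma~\ref{lem:baire}, and let $\varepsilon>0$ be a constant function in $O$. Then $v:=T\varepsilon-T0$ satisfies $\max|v|=\varepsilon$. By Lemma~\ref{lem:reeb}, the points $A$ and $\phi_\varepsilon A$ have at most countably many midpoints. If $|v|<\varepsilon$ at some point, adding small bumps there to $T0+v/2$ would give uncountably many midpoints of their images. Hence $v\equiv\sigma\varepsilon$ for some $\sigma\in\{\pm1\}$. In terms of $\gamma(s):=F(\phi_sA)$, this reads $\gamma(\varepsilon)=\phi'_{\sigma\varepsilon}\gamma(0)$.

For $s\geq0$ put $m(s):=\phi'_{-\sigma\varepsilon}\gamma(s+\varepsilon)$. Then
\[
\ud'(\gamma(0),m(s))=\ud'(\gamma(\varepsilon),\gamma(s+\varepsilon))=s,\qquad\ud'(m(s),\gamma(s+\varepsilon))=\varepsilon.
\]
By Lemma~\ref{lem:reeb}, $F^{-1}(m(s))=z(s)\phi_sA$ with $\Pi z(s)=\id$. The map $z$ is continuous, takes countably many values and has $z(0)=\id$, so it is constant. Thus $m=\gamma$, and $\gamma(j\varepsilon)=\phi'_{\sigma j\varepsilon}F(A)$ for all integers $j\geq0$. The second part of Lemma~\ref{lem:reeb} now gives
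\begin{equation}\label{eq:sigma}
c_+(AB^{-1})=c_+\big((F(A)F(B)^{-1})^\sigma\big)\qquad\text{for all }B\in X.
\end{equation}

For each sign $\sigma$, the set of $A\in X$ satisfying \eqref{eq:sigma} is closed. These two sets cover $\Rr$, hence $X$. They are disjoint, as one sees by taking $F(B)=\phi'_1F(A)$. Since $X$ is connected, \eqref{eq:sigma} holds for all $A$ and $B$ with one sign $\sigma$.

Therefore $A\mapsto F(A)^\sigma$ preserves $\ll$ in both directions. By Theorem~\ref{thm:chrono}, $\Pi F(A)=\theta(\Pi A)^\epsilon\theta^{-1}$ for some $\epsilon=\pm1$ and some diffeomorphism $\theta$ with $\theta_*\xi=\xi'$. By \eqref{eq:sigma} and non-degeneracy, $F(\phi_sB)F(B)^{-1}$ acts on $M'$ as $\phi'_{\sigma s}$, for every $B$. If $\epsilon=-1$, this says that $B^{-1}\phi_{-s}B\in\G$ is independent of $B$. That is false, since for small $s\neq0$ the map $\phi_s$ displaces a small ball. So $\epsilon=1$ and $\theta\phi_s\theta^{-1}=\phi'_{\sigma s}$. Together with $\theta_*\xi=\xi'$ this gives $\theta^*\alpha'=\sigma\alpha$.

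Finally, $F$ and conjugation by $\theta$ are two isometries $X\to X'$ that fix $\id$ and differ by a continuous map into a countable central subgroup. Hence they are equal.
\end{proof}

\section{The case of Legendrians}\label{sec:leg}

An orderable isotopy class $\Leg$ of closed Legendrians is also $C^1$-locally flat \cite[Theorem 1.1]{AA24}. One might expect its order automorphisms and its isometries to come from contactomorphisms. They need not.

\begin{prop}\label{prop:exotic}
Every isotopy class $\Leg$ of closed Legendrians has an automorphism of $\preceq$ which is induced by no diffeomorphism of $M$. For the class of the zero section in $J^1\mathbb{S}^1$, with the canonical form, this automorphism can be chosen to be an isometry of the Legendrian spectral distance.
\end{prop}

\begin{proof}
In a Darboux chart, let $W_k$ be the Euclidean ball of center $(0,0,2^{-k})$ and radius $2^{-k-2}$, for large $k$. These balls are disjoint. A closed Legendrian meets only finitely many of them, since it either avoids the origin or is tangent there to $\{z=0\}$. Choose $\theta_k\in\G$ generated by a Hamiltonian supported in $W_k$, with Lipschitz constant at least $k$. Their infinite product $\theta$ is a homeomorphism which is not locally Lipschitz.

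On any two given Legendrians, $\theta$ agrees with a finite product of the $\theta_k$, which is a contactomorphism. The same is true of $\theta^{-1}$. So $\theta$ induces an automorphism of $(\Leg,\preceq)$. Each point of $M$ is the intersection of the members of $\Leg$ that contain it, so no other bijection of $M$ induces this automorphism.

For $J^1\mathbb{S}^1$, use instead the discs $D_k\subset T^*\mathbb{S}^1$ of center $(4^{-k},8^{-k})$ and radius $16^{-k}$. A closed immersed curve meets only finitely many of them. Otherwise one of its branches through the origin would meet infinitely many; it would be tangent to the zero section and satisfy $p=O(q^2)$, which is incompatible with $p\sim q^{3/2}$. Let $\theta_k$ be the strict lift, supported in $D_k\times\R$, of a Hamiltonian diffeomorphism of $D_k$ with Lipschitz constant at least $k$. Finite products of these lifts are isometries, and we conclude as before.
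\end{proof}

\begin{questions}\
\begin{enumerate}
\item Let $\Leg$ be an orderable Legendrian isotopy class in a closed contact manifold. Despite Proposition~\ref{prop:exotic}, does the ordered set $\Leg$ determine the ambient contact manifold among closed ones?
\item Which features of the Reeb flow are determined by the bi-Lipschitz type of $(\uG,\dspec^\alpha)$ when the Lipschitz constant is required to be close to $1$?
\end{enumerate}
\end{questions}

\end{document}
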